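\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\cL{\mathcal L}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{assumption}[theo]{Assumption}
\numberwithin{equation}{section}

\title{Sharp threshold and critical pulse for propagation\\ in the FitzHugh--Nagumo system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the threshold between extinction and propagation in the FitzHugh--Nagumo system on the line, with slow recovery and compactly supported stimuli of increasing amplitude. This system has no comparison principle. For an open and dense set of stimuli, we prove that the threshold is sharp and that the threshold solution converges to the slow travelling pulse. For arbitrary stimuli, we show that the two regimes are separated by an exponentially small gap, which we locate to first order in the recovery rate.
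\end{abstract}

\section{Introduction}

We are concerned with the solution $(u,w)$ of the FitzHugh--Nagumo system
\begin{equation}\label{fhn}
u_t=u_{xx}+f(u)-w,\qquad w_t=\ep(u-\gamma w),\qquad t>0,\ x\in\R,
\end{equation}
starting from $(\lambda\phi,0)$, where $\phi$ is a compactly supported stimulus and $\lambda\geq0$ is its amplitude. Throughout,
$$f(u)=u(u-\theta)(1-u),\qquad 0<\theta<\tfrac12,\qquad\gamma>0,$$
and $\ep>0$ is small. This is the classical model of a nerve fibre. The \emph{all-or-none law} predicts that a single critical amplitude separates the stimuli that die out from those that launch a wave.

When $\ep=0$, the system reduces to the Nagumo equation
\begin{equation}\label{nag}
u_t=u_{xx}+f(u),
\end{equation}
for which the threshold is known to be sharp \cite{Zla}, \cite{DM}, \cite{Pol}, \cite{MZ}. Motivated in part by nerve stimulation, Alfaro, Ducrot and Faye \cite{ADF} estimated the threshold value. We refer to \cite{Nad}, \cite{ADHR} for later developments. These works use the fact that ordered data produce ordered solutions. This fails when $\ep>0$, since a stronger stimulus also produces more inhibitor $w$. It is then not even clear that the amplitudes leading to extinction form an interval. Moreover, the ground state, which attracts the threshold solutions of \eqref{nag}, is no longer a steady state.

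There is nevertheless a widely accepted picture. System \eqref{fhn} has a stable fast pulse \cite{Jon} and an unstable slow pulse, whose speed is of order $\sqrt\ep$ \cite{Has}, \cite{Flo}, \cite{KSS}. Threshold solutions are expected to converge to the slow pulse, whose stable manifold should thus be the threshold surface. This is the basis of the semi-analytical ignition criteria in \cite{IB}, \cite{BB}, \cite{MB}. See also the numerical study \cite{CL}, which shows that basin boundaries in excitable media can be more complicated. The rigorous results that we know of concern either a neighbourhood of a pulse or one side of the threshold: the decay of small data \cite{RS}, and sufficient conditions for propagation when $f$ is piecewise linear \cite{Ter}. To our knowledge, neither the uniqueness of the critical amplitude nor the convergence of the threshold solution has been proved. We establish both for generic stimuli.

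\medskip

We first recall the scalar result. Let $V$ be the even ground state, that is, $V''+f(V)=0$, $V>0$, $V(\pm\infty)=0$.

\begin{prop}[Scalar threshold, {\cite[Theorem 1.3]{DM}}]\label{p:DM}
Let $\phi\geq0$ be bounded and compactly supported, and consider \eqref{nag} with initial datum $\lambda\phi$. Either the solution tends to $0$ for every $\lambda$, or there is $\lambda_0>0$ such that, as $t\to+\infty$, it tends to $0$ uniformly if $\lambda<\lambda_0$, to $1$ locally uniformly if $\lambda>\lambda_0$, and to a translate $V(\cdot-x_0)$ uniformly if $\lambda=\lambda_0$.
\end{prop}

\begin{assumption}[Admissible stimulus]\label{hyp}
The function $\phi\geq0$ is bounded and compactly supported, and the second alternative in Proposition \ref{p:DM} holds.
\end{assumption}

We denote by $\bar u$ the solution of \eqref{nag} starting from $\lambda_0\phi$. It converges exponentially (see Section \ref{s:quant}), so that we can define the \emph{asymmetry}
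\begin{equation}\label{A}
\A(\phi):=\int_0^\infty\!\!\int_\R\bar u(t,x)\,V'(x-x_0)\,dx\,dt .
\end{equation}

Let $c_0=(1-2\theta)/\sqrt2$ be the speed of the front of \eqref{nag}. We fix $\sigma\in(0,c_0)$ and $\alpha\in(V(0),1)$, as close to $c_0$ and $1$ as we wish. We say that \emph{extinction} occurs if $(u,w)\to(0,0)$ uniformly as $t\to+\infty$. We say that \emph{propagation} occurs if
$$\liminf_{t\to+\infty}\ \sup_{x\geq\sigma t}u(t,x)\geq\alpha\quad\text{and}\quad\liminf_{t\to+\infty}\ \sup_{x\leq-\sigma t}u(t,x)\geq\alpha .$$
Last, we set $\beta:=\int V^2\big/\int V'^2$. Our main result is the following.

\begin{theo}[Sharp threshold and critical solution]\label{t:sharp}
For small $\ep>0$, system \eqref{fhn} has a travelling pulse $(U_\ep,W_\ep)(x-c_\ep t)$, vanishing at $\pm\infty$, with
$$c_\ep=\sqrt{\beta\ep}+O(\ep),\qquad (U_\ep,W_\ep)\to(V,0)\ \text{ uniformly as }\ep\to0,$$
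and with the following property. Let Assumption \ref{hyp} hold with $\A(\phi)\neq0$, and let $\bar\lambda>\lambda_0$. Then there is $\ep_0>0$ such that, for each $\ep\in(0,\ep_0)$, there is $\lambda_\ep^\star\in(0,\bar\lambda)$ for which:
\begin{itemize}
\item[(i)] extinction occurs if $0\leq\lambda<\lambda^\star_\ep$;
\item[(ii)] propagation occurs if $\lambda^\star_\ep<\lambda\leq\bar\lambda$;
\item[(iii)] if $\lambda=\lambda_\ep^\star$, there is a $C^1$ function $X$ such that, as $t\to+\infty$,
$$X'(t)\to c_\ep,\qquad\sup_{x\in\R}\big|(u,w)(t,\pm x)-(U_\ep,W_\ep)(x-X(t))\big|\to0,$$
where $\pm$ is the sign of $\A(\phi)$.
\end{itemize}
\end{theo}

Thus the threshold solution becomes a single slow pulse, whose direction can be read from the scalar equation. The condition on $\phi$ is generic.

\begin{prop}[Generic stimuli]\label{p:gen}
The condition $\A(\phi)\neq0$ defines an open and dense subset of the admissible stimuli, for the $L^\infty$ norm. More precisely, there is an admissible $\phi_1$ such that, for every admissible $\phi$, one has $\A((1-s)\phi+s\phi_1)\neq0$ for all but finitely many $s\in[0,1]$.
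\end{prop}

Our second theorem applies to all stimuli. Let $v_1$, $v_2$ solve
\begin{equation}\label{v12}
\begin{aligned}
&\partial_tv_1=\partial_{xx}v_1+f'(\bar u)v_1,&&v_1(0,\cdot)=\phi,\\
&\partial_tv_2=\partial_{xx}v_2+f'(\bar u)v_2+\textstyle\int_0^t\bar u(s,\cdot)\,ds,\qquad&&v_2(0,\cdot)=0 .
\end{aligned}
\end{equation}

\begin{theo}[Quantitative estimates of the threshold]\label{t:quant}
Let Assumption \ref{hyp} hold and let $\bar\lambda>\lambda_0$. Then $K:=\lim_{t\to+\infty}v_2(t,x_0)/v_1(t,x_0)$ exists and is positive. For small $\ep>0$ there are $\lambda_\ep^{ext}\leq\lambda_\ep^{prop}$ such that extinction occurs if $0\leq\lambda<\lambda^{ext}_\ep$ and propagation occurs if $\lambda_\ep^{prop}<\lambda\leq\bar\lambda$. For some $C>0$ they satisfy
$$\lambda_\ep^{prop}-\lambda_\ep^{ext}\leq Ce^{-1/(C\ep)},\qquad\lambda_\ep^{ext}=\lambda_0+K\ep+o(\ep)\quad\text{as }\ep\to0 .$$
\end{theo}

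In particular $\lambda^\star_\ep=\lambda_0+K\ep+o(\ep)$, and the estimates of \cite{ADF} for $\phi=\mathbf 1_{(-L,L)}$ describe the threshold of \eqref{fhn} when the recovery is slow enough. We do not know whether the gap closes exactly when $\A(\phi)=0$. This includes even stimuli, for which (iii) is impossible by symmetry. Nor do we study here the asymptotic shape of the propagating solutions.

Let us describe the mechanism. Near the threshold, $u$ stays close to $V(\cdot-X(t))$. The instability of $V$ replaces the comparison principle, as long as $w$ is small. This use of instability is in the spirit of \cite{Pol}, and is implemented with classical dichotomy and cone arguments \cite{Hen}. The difficulty is that a ground state at rest builds up $w$ to order one. We show that it escapes before this happens, because it is repelled by its own trail:
\begin{equation}\label{memory}
X'(t)\approx\ep\int_0^tk\big(X(t)-X(s)\big)\,ds,\qquad k\text{ odd},\quad k>0\text{ on }(0,\infty).
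\end{equation}
This is a noiseless version of the self-interacting polymer of Durrett and Rogers \cite{DR}. The asymmetry $\A(\phi)$ starts the motion, and the positivity of $k$ then sustains it and selects its speed.

\medskip

Sections \ref{s:ext} and \ref{s:prop} give criteria for extinction and for propagation. In Section \ref{s:quant} we analyse the dynamics near the ground state and prove Theorem \ref{t:quant}. Section \ref{s:drift} justifies \eqref{memory} for all times and yields sharpness. The proof of Theorem \ref{t:sharp} is completed in Section \ref{s:pulse}, and Proposition \ref{p:gen} is proved in Section \ref{s:gen}.

\section{A criterion for extinction}\label{s:ext}

From now on $0\leq\lambda\leq\bar\lambda$, and we translate $\phi$ so that $x_0=0$. The letter $C$ denotes positive constants independent of $\ep$, $\lambda$ and $t$, and $o(1)$ refers to $\ep\to0$.

For large $M$, the rectangle $|u|\leq M$, $|w|\leq M/\gamma$ is invariant and contains the initial data. From parabolic estimates and the formula $w=\ep\int_0^te^{-\ep\gamma(t-s)}u(s,\cdot)\,ds$, we get
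\begin{equation}\label{apriori}
|w|\leq M\ep t,\quad|w_t|\leq2M\ep,\quad|u_x|\leq C(1+t^{-1/2}),\quad|w_x|\leq C\min(1,\ep(1+t)).
\end{equation}
On bounded time intervals, the solution decays faster than any exponential as $|x|\to\infty$, and it converges to the solution of \eqref{nag} as $\ep\to0$.

The words subsolution and supersolution always refer to a scalar equation, in which $w$ is regarded as a given source. We set $m=\theta/4$ and $\kappa=\sqrt\theta/4$. Since $uf(u)\leq-mu^2$ for $u\leq\theta/2$, we have
\begin{equation}\label{kato}
|u|_t\leq|u|_{xx}-m|u|+|w|\quad\text{wherever }u\leq\theta/2 .
\end{equation}

\begin{lem}[Local recovery]\label{l:rest}
Let $t_0\geq1$ and $1\leq R\leq\infty$. Assume that $u\leq\theta/2$ on $[t_0,t_1]\times(y-R,y+R)$ and that $|w(t_0,\cdot)|\leq\eta$ on $(y-R,y+R)$. Then, for small $\ep$ and $t_0\leq t\leq t_1$,
$$|w(t,y)|\leq C\Big((\eta+\sqrt\ep)\,e^{-\gamma\ep(t-t_0)/2}+e^{-\kappa R}\Big).$$
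\end{lem}

\begin{proof}
Set $\omega=e^{-2\kappa|x-y|}$ and $E=\int_{y-R}^{y+R}\omega\,(\ep u^2+w^2)\,dx$. The coupling terms cancel in $E'$. Integrating by parts, and using $2\kappa|uu_x|\leq\frac12u_x^2+\frac m2u^2$, we obtain
$$E'\leq-\ep\int_{y-R}^{y+R}\omega\,(u_x^2+mu^2+2\gamma w^2)\,dx+C\ep e^{-2\kappa R}\leq-\gamma\ep E-b\ep\,u(t,y)^2+C\ep e^{-2\kappa R},$$
where $b>0$ comes from the Sobolev inequality on $(y-1,y+1)$. Also $(w^2)_t\leq-\gamma\ep w^2+\ep u^2/\gamma$. Hence $E_1:=E+b\gamma\,w(t,y)^2$ satisfies $E_1'\leq-\gamma\ep E_1+C\ep e^{-2\kappa R}$. Since $E_1(t_0)\leq C(\eta^2+\ep)$, the result follows.
\end{proof}

\begin{cor}[Extinction]\label{c:ext}
There is $\eta_1>0$ such that extinction occurs as soon as $\ep\leq\eta_1$ and, at some time $t_0\geq1$, one has $u\leq\theta/3$ and $|w|\leq\eta_1$ on $\R$.
\end{cor}

\begin{proof}
As long as $u\leq\theta/2$, Lemma \ref{l:rest} with $R=\infty$ gives $|w|<|f(\theta/3)|$, provided $\eta_1$ is small. The constant $\theta/3$ is then a supersolution, so that $u\leq\theta/3$ for all $t\geq t_0$. Lemma \ref{l:rest} and \eqref{kato} now yield the decay of $w$ and of $u$.
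\end{proof}

\section{A criterion for propagation}\label{s:prop}

We need to show that a front is never blocked by the inhibitor. We start with a property of entire solutions. Reflection arguments of this kind are classical, see e.g.\ \cite{HN}.

\begin{lem}[Invading entire solutions]\label{l:entire}
Let $U\not\equiv0$ be a bounded solution of \eqref{nag} on $\R\times\R$ such that $U\leq\theta/2$ for $t\leq0$, $x\geq\sigma t$. Then $U(t,-\infty)=1$ for all $t$.
\end{lem}

\begin{proof}
Comparison with the ordinary differential equation gives $0\leq U\leq1$. In the region $t_0\leq t\leq0$, $x\geq\sigma t$, compare $U$ with $e^{-\sigma(x-\sigma t)}+e^{-m(t-t_0)}$, and let $t_0\to-\infty$. This gives
\begin{equation}\label{tail}
U(t,x)\leq e^{-\sigma(x-\sigma t)}\quad\text{for all }t\leq0,\ x\in\R .
\end{equation}
Fix $y\in\R$ and set $D=U(t,x)-U(t,2y-x)$ for $x\geq y$. For very negative $t$, $U$ is uniformly small on $x\geq y$, so that $D_t\leq D_{xx}-mD$ wherever $D>0$. Hence $D\leq0$ for such $t$, and then for all $t$ by the maximum principle. As $y$ is arbitrary, $U_x\leq0$.

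The limit $U_-(t):=U(t,-\infty)$ solves $U_-'=f(U_-)$. If $U_-\not\equiv1$, then $\limsup_{t\to-\infty}U_-\leq\theta$, so that $f(U)\leq\sigma^2U/8$ for all $t$ below some $t_1<0$. By \eqref{tail} and $U\leq1$, we have $U(t_0,x)\leq e^{-\sigma(x-\sigma t_0)/2}$. Therefore, for $t_0<t\leq t_1$,
$$U(t,x)\leq\exp\Big(-\frac\sigma2(x-\sigma t_0)+\frac{3\sigma^2}8(t-t_0)\Big).$$
Letting $t_0\to-\infty$ gives $U\equiv0$, a contradiction.
\end{proof}

Recall from \cite{AW}, \cite{FM} that a bounded solution of \eqref{nag} which is close enough to $1$ on a long enough interval tends to $1$ uniformly on $|x|\leq\sigma't$, for every $\sigma'<c_0$.

\begin{prop}[Propagation]\label{p:prop}
Let $R_0>0$, and let $g$ be a bounded continuous function such that the solution of \eqref{nag} starting from $g$ tends to $1$ locally uniformly. There is $\eta_2>0$ such that propagation occurs as soon as $\ep\leq\eta_2$ and, for some $t_0\geq1$ and $x_1\in\R$,
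$$u(t_0,x_1+\cdot)\geq g,\qquad u(t_0,x)\leq\theta/3\ \text{ for }|x-x_1|\geq R_0,\qquad|w(t_0,\cdot)|\leq\eta_2 .$$
\end{prop}

\begin{proof}
Consider a sequence of solutions satisfying these hypotheses with $\eta_2=\eta_n\to0$. It is enough to prove propagation for large $n$, and by symmetry we only deal with the right-hand side. We omit the index $n$ from the solutions and move the origin to $(t_0,x_1)$. Set
$$\tau(y):=\inf\Big\{t\geq0:\ \sup_{x\geq y+\sigma t}u(t,x)\geq\theta/2\Big\}.$$
For each fixed $y$, comparison with the solution starting from $g$ shows that $\tau(y)<\infty$ for large $n$. We can thus choose $y_n\to\infty$ with $\tau(y_n)<\infty$. On bounded time intervals and for large $n$, comparison with the supersolution $\theta/3$ gives $u\leq\theta/3+Ce^{Ct-|x|}$. Hence $\tau(y_n)\to\infty$.

Take any $y\geq y_n$ with $\tau(y)<\infty$, and put $x_*=y+\sigma\tau(y)$. We apply Lemma \ref{l:rest} with $R=\ep^{-1/2}$ at a point $x$, until the line $x=y+\sigma t$ comes within distance $R$ of it. Afterwards we use $|w_t|\leq2M\ep$. This gives
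$$|w(t,x)|\leq C(\eta_n+\sqrt\ep)+C\ep\,(y+\sigma t-x)_+,\qquad0\leq t\leq\tau(y).$$
Thus $\theta/2$ is a strict supersolution to the right of the line, and so $u(\tau(y),x_*)=\theta/2$.

Moreover, along any sequence of such $y$ with $n\to\infty$, the functions $u(\tau(y)+t,x_*+x)$ subconverge to an entire solution $U$ as in Lemma \ref{l:entire}. Then $U(t,-\infty)=1$ for all $t$, and $U(t,1+\sigma t)\to1$ as $t\to+\infty$. By compactness, there are $T_1$ and $R_1$ such that, for all large $n$ and all such $y$,
$$\tau(y+1)\leq\tau(y)+T_1,\qquad\max_{|x-x_*|\leq R_1}u(t,x)>\alpha\quad\text{for }\tau(y)\leq t\leq\tau(y)+T_1 .$$
For a fixed large $n$, we iterate this with $y=y_n,y_n+1,\dots$ Since $\tau(y)\to\infty$ and $x_*-\sigma\tau(y)=y\to\infty$, propagation follows.
\end{proof}

\section{Quantitative estimates of the threshold}\label{s:quant}

\subsection{The dynamics near the ground state}

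We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_{L^2}$ for the scalar product and the norm of $L^2(\R)$. Let $\cL=\partial_{zz}+f'(V)$. Since $V'$ has exactly one zero, the nonnegative spectrum of $\cL$ consists of two simple eigenvalues. One is $\mu>0$, with an even eigenfunction $\Psi>0$, $\|\Psi\|_{L^2}=1$. The other is $0$, with eigenfunction $V'$. Let $P$ be the spectral projection that removes these two modes. For $j\in\{0,\kappa\}$ we set
$$|h|_j=\sup_{z\in\R}e^{jz}|h(z)|,\qquad\|h\|_j=|h|_j+|h'|_j .$$
As $\kappa^2<\theta=-f'(0)$, the essential spectrum of $\cL$ is stable in both norms. By standard semigroup theory \cite{Hen}, there is $\nu\in(0,\mu/2)$ such that
\begin{equation}\label{semi}
\|e^{t\cL}Ph\|_j\leq Ce^{-2\nu t}\min\big\{\|h\|_j,\ (1+t^{-1/2})|h|_j\big\}.
\end{equation}

\begin{lem}[Dichotomy]\label{l:dich}
There is $\delta_0>0$ with the following property. Let $r$ be bounded in the norm $\|\cdot\|_j$ on $[t_0,t_1]$ and satisfy
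$$r_t=\cL r+b(t)V'+F,\qquad\langle r,V'\rangle=0,\qquad|F(t)|_j\leq\delta_0\|r(t)\|_j+F_0(t).$$
Then, for $t_0\leq t\leq t_1$,
$$\|r(t)\|_j\leq C\Big(e^{-\nu(t-t_0)}\|r(t_0)\|_j+e^{-\nu(t_1-t)}|\langle r(t_1),\Psi\rangle|+\sup_{t_0\leq s\leq t_1}e^{-\nu|t-s|}F_0(s)\Big).$$
\end{lem}

\begin{proof}
Apply Duhamel's formula forward to $Pr$, using \eqref{semi}, and backward to $\langle r,\Psi\rangle$. This bounds $Z(t):=\sup_se^{-\nu|t-s|}\|r(s)\|_j$ by the above right-hand side plus $C\delta_0Z(t)$. The last term is absorbed if $\delta_0$ is small.
\end{proof}

Whenever $u$ is close to a translate of $V$, the implicit function theorem allows us to write
$$u(t,X(t)+z)=V(z)+\rho(t,z),\qquad\langle\rho,V'\rangle=0,\qquad W(t,z):=w(t,X(t)+z),$$
with $X$ of class $C^1$ in $(t,\lambda)$. We set $a:=\langle\rho,\Psi\rangle$ and $N(\rho):=f(V+\rho)-f(V)-f'(V)\rho$. Then
\begin{gather}
\rho_t=\cL\rho+N(\rho)+X'(V'+\rho_z)-W,\qquad W_t=X'W_z+\ep(V+\rho-\gamma W),\label{mod}\\
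X'\big(\|V'\|_{L^2}^2-\langle\rho,V''\rangle\big)=\langle W-N(\rho),V'\rangle .\label{Xdot}
\end{gather}

For $\bar u$ we have $W=0$, and Lemma \ref{l:dich} and \eqref{Xdot} give $\|\bar u(t)-V\|_0\leq Ce^{-\nu t}$ for $t\geq1$. So \eqref{A} is well defined, and $f'(\bar u)-f'(V)$ is integrable in time. Duhamel's formula then shows that the solutions of \eqref{v12} satisfy
\begin{equation}\label{vasym}
e^{-\mu t}v_i(t,\cdot)\to\chi_i\Psi\quad\text{as }t\to+\infty,
\end{equation}
uniformly for $i=1,2$, and also in $L^2$ for $i=1$. Since $v_i>0$, we have $\frac d{dt}\langle v_i,\Psi\rangle\geq(\mu-Ce^{-\nu t})\langle v_i,\Psi\rangle$, whence $\chi_i>0$. Thus $K=\chi_2/\chi_1>0$.

Next, $f'(V)$ is bounded above by a negative constant outside a compact set. We can therefore fix $\zeta\in(0,\Psi(0))$ and $\zeta_1>0$ such that
\begin{equation}\label{zeta}
\cL(\Psi-\zeta)\geq2\zeta_1,\qquad\big(\cL-\tfrac\mu2\big)(\Psi-\zeta)\geq2\zeta_1\quad\text{on }\R .
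\end{equation}
For small $\delta>0$, the even functions $g^\pm:=V\pm\delta(\Psi-\zeta)$ are a subsolution and a supersolution of \eqref{nag}, respectively. The solutions starting from them converge monotonically to even steady states. The bounded steady states are $0$, $\theta$, $1$, the translates of $V$, and periodic solutions oscillating around $\theta$ with maximum below $V(0)$. Hence the solution starting from $g^+$ tends to $1$. The one starting from $g^-$ tends to $0$, and it is eventually below $\theta/4$ on all of $\R$.

We now choose, in this order, a small $\delta$, a small $\eta\leq\delta^2$, a large time $T_0$, and a small compact neighbourhood $J\subset(0,\bar\lambda)$ of $\lambda_0$. By \eqref{vasym} and continuous dependence, we can arrange that, for $\lambda\in J$ and small $\ep$,
\begin{equation}\label{cone}
\|u(T_0)-V\|_0<\eta,\qquad\text{and}\qquad b\geq1,\quad\|p-b\Psi\|_{L^2}<b,\quad\|q\|_{L^2}<\tfrac\mu8\,b\quad\text{at }t=T_0 .
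\end{equation}
Here $(p,q)(t,z):=(\partial_\lambda u,\partial_\lambda w)(t,X(t)+z)$ and $b:=\langle p,\Psi\rangle$.

The amplitudes outside the interior of $J$ are easily settled. If $\lambda\leq\min J$, the solution of \eqref{nag} is below $\theta/4$ at some fixed time. If $\max J\leq\lambda\leq\bar\lambda$, then at some fixed time it exceeds $g^+$ by a fixed margin and is below $\theta/4$ outside a fixed interval. By Corollary \ref{c:ext} and Proposition \ref{p:prop}, for small $\ep$,
\begin{equation}\label{outside}
\text{extinction occurs if }\lambda\leq\min J,\qquad\text{propagation occurs if }\max J\leq\lambda\leq\bar\lambda .
\end{equation}

For $\lambda\in J$ we define the exit time
$$T=T(\lambda):=\inf\{t\geq T_0:\ |a(t)|\geq\delta\ \text{ or }\ |W(t)|_0\geq\eta\}\in(T_0,\infty].$$
Up to this time, as long as $\|\rho\|_0\leq2\delta\|\Psi\|_0$, the quantities $X'$, $N(\rho)$ and $W$ are $O(\delta^2)$. Projecting \eqref{mod} and using \eqref{semi}, we get
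\begin{equation}\label{tube}
\|\rho-a\Psi\|_0+|X'|+|a'-\mu a|\leq C\delta^2,
\end{equation}
with $C$ independent of $\delta$. This improves the assumed bound on $\rho$. Hence the decomposition is valid, and \eqref{tube} holds, on all of $[T_0,T]$.

\begin{lem}[Exit]\label{l:exit}
Assume that $T<\infty$. Then propagation occurs if $a(T)=\delta$, and extinction occurs if $a(T)=-\delta$.
\end{lem}

\begin{proof}
If $a(T)=\delta$, then \eqref{tube} gives $u(T,X(T)+\cdot)\geq g^+$, and $u(T,\cdot)\leq\theta/3$ outside a fixed interval centred at $X(T)$. Proposition \ref{p:prop} applies when $\eta$ and $\ep$ are small. If $a(T)=-\delta$, then $u(T,X(T)+\cdot)\leq g^-$. After a further fixed time we thus have $u\leq\theta/3$ and $|w|\leq2\eta$, and Corollary \ref{c:ext} applies.
\end{proof}

\begin{lem}[Expansion]\label{l:exp}
For $T_0\leq t<T(\lambda)$, one has $\partial_\lambda a(t,\lambda)\geq\frac12e^{\mu(t-T_0)/2}$.
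\end{lem}

\begin{proof}
We have
$$p_t=\cL p+\big(f'(V+\rho)-f'(V)\big)p+X'p_z-q,\qquad q_t=X'q_z+\ep(p-\gamma q).$$
Since $\cL\leq0$ on $\Psi^\perp$ and $\partial_z$ is skew-symmetric, \eqref{tube} gives
$$b'\geq\mu b-C\delta\|p\|_{L^2}-\|q\|_{L^2},\qquad\frac d{dt}\|p-b\Psi\|_{L^2}\leq C\delta\|p\|_{L^2}+\|q\|_{L^2},\qquad\frac d{dt}\|q\|_{L^2}\leq\ep\|p\|_{L^2}.$$
As long as the last two inequalities in \eqref{cone} hold, we deduce that $b'\geq\mu b/2$, that $\frac d{dt}\|p-b\Psi\|_{L^2}<b'$, and that $\frac d{dt}\|q\|_{L^2}<\frac\mu8b'$. So these inequalities persist, and $b\geq e^{\mu(t-T_0)/2}$.

Differentiating $\langle\rho,V'\rangle=0$ with respect to $\lambda$ gives $|\partial_\lambda X|\leq Cb$. Since $\langle V',\Psi\rangle=0$, we conclude that $\partial_\lambda a=b+\partial_\lambda X\,\langle\rho_z,\Psi\rangle\geq b/2$.
\end{proof}

\begin{prop}[Threshold interval]\label{p:int}
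Let $t>T_0$. Assume that $|W(s)|_0<\eta$ for all $\lambda\in J$ and all $T_0\leq s\leq\min(t,T(\lambda))$. Then $J_t:=\{\lambda\in J:T(\lambda)>t\}$ is a nonempty interval of length at most $Ce^{-\mu t/2}$. Extinction occurs to the left of $J_t$, and propagation occurs to its right.
\end{prop}

\begin{proof}
By \eqref{tube}, $a$ crosses $\pm\delta$ transversally. Hence $Y(\lambda):=a(\min(t,T(\lambda)),\lambda)$ is a continuous function from $J$ to $[-\delta,\delta]$, and $J_t=\{|Y|<\delta\}$. By Lemma \ref{l:exp}, $Y'\geq\frac12e^{\mu(t-T_0)/2}$ on $J_t$. So $Y$ cannot cross any level in $(-\delta,\delta)$ downward, and it is nondecreasing.

If $J_t$ were empty, $Y$ would be identically $\delta$ or $-\delta$, and Lemma \ref{l:exit} would contradict \eqref{outside} at one end of $J$. The remaining claims follow from the bound on $Y'$, Lemma \ref{l:exit} and \eqref{outside}.
\end{proof}

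We also need to know that, away from the initial and the exit times, $\rho$ is controlled by the current value of $W$.

\begin{lem}[Slaving]\label{l:slave}
For $j\in\{0,\kappa\}$ and $T_0\leq t\leq T$,
\begin{gather}
\|\rho(t)\|_j\leq C\big(|W(t)|_j+\ep+e^{-\nu t}+e^{-\nu(T-t)}\big),\label{slave}\\
\frac d{dt}|W|_\kappa\leq-\kappa X'|W|_\kappa+C\ep(1+|W|_\kappa).\label{Wk}
\end{gather}
\end{lem}

\begin{proof}
We may replace $T$ by any finite smaller time and then pass to the limit. Set $\Lambda(t):=\sup_{T_0\leq s\leq T}e^{-\nu|t-s|}|W(s)|_j$. Lemma \ref{l:dich} gives \eqref{slave} with $\Lambda(t)$ in place of $|W(t)|_j$. Since $|W|_j=\sup_xe^{j(x-X)}|w|$, the equation for $w$ yields
$$\Big|\frac d{dt}|W|_j+jX'|W|_j\Big|\leq C\ep(1+\Lambda)\quad\text{a.e.}$$
Now $j|X'|\leq\nu/2$ and $\Lambda(s)\leq e^{\nu|t-s|}\Lambda(t)$. Gronwall's lemma, applied forward and backward from $t$, gives $\Lambda(t)\leq|W(t)|_j+C\ep(1+\Lambda(t))$. Hence $\Lambda\leq2|W|_j+C\ep$, and both claims follow.
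\end{proof}

\subsection{Proof of Theorem \ref{t:quant}}

Set $\ell:=\ln\frac1\ep$. Consider first any amplitudes $\lambda\in J$, depending on $\ep$, such that $T(\lambda)\geq\ep^{-3/4}$. Then $\lambda\to\lambda_0$ as $\ep\to0$, since the other solutions of \eqref{nag} do not stay near the translates of $V$. So $u\to\bar u$ on bounded time intervals. By \eqref{apriori}, \eqref{slave} and \eqref{Xdot},
\begin{equation}\label{early}
\|\rho(t)\|_0+|X'(t)|\leq C(\ep t+e^{-\nu t}),\qquad T_0\leq t\leq\ell^2 .
\end{equation}
Consequently,
\begin{equation}\label{early2}
X(t)\to0\ \text{ and }\ u(t,\cdot)\to V\text{ uniformly},\quad\text{when }\ep\to0\text{ and }t\to\infty\text{ with }t\leq\ell^2 .
\end{equation}

By \eqref{apriori}, Proposition \ref{p:int} applies with $t=t^\sharp:=\eta/(2M\ep)$. We let $\lambda_\ep^{ext}\leq\lambda_\ep^{prop}$ be the endpoints of $J_{t^\sharp}$. It remains to prove that $\lambda=\lambda_0+K\ep+o(\ep)$ for $\lambda\in J_{t^\sharp}$.

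Suppose that $\lambda\geq\lambda_0+K'\ep$ along a sequence $\ep\to0$, with $K'>K$. On bounded time intervals $w/\ep\to\int_0^t\bar u\,ds$. The linear equation for $u-\bar u$ thus gives
$$u-\bar u=(\lambda-\lambda_0)v_1^\ep-\ep v_2^\ep,\qquad v_1^\ep\geq0,\quad v_i^\ep\to v_i\text{ uniformly}.$$
Fix a large $t'$ and set
$$h(t):=\tfrac12(K'-K)\chi_1\,\ep\,e^{\mu(t+t')/2}.$$
By \eqref{vasym}, $u\geq\bar u+h(\Psi-\zeta)$ at time $t'$, for small $\ep$. For $t\geq t'$, the function $\bar u-V$ is small and $|w|\leq M\ep t\leq\zeta_1h$. By \eqref{zeta}, $\bar u+h(\Psi-\zeta)$ is therefore a subsolution until $h$ reaches some small fixed value $\delta_1$. This happens at a time of order $\ell$, and at that time
$$u(t,0)\geq V(0)+\delta_1(\Psi(0)-\zeta)-o(1).$$
This contradicts \eqref{early2}. The case $\lambda\leq\lambda_0+K'\ep$ with $K'<K$ is excluded in the same way, with the supersolution $\bar u-|h|(\Psi-\zeta)$.\qed

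\section{Drift of the ground state and sharpness}\label{s:drift}

In this section and the next one we assume that $\A:=\A(\phi)>0$. The other case follows by reflection. We write $A\lesssim B$ when $|A|\leq C\ell^CB$. The kernel in \eqref{memory} is
$$k(y):=\frac{\langle V(\cdot+y),V'\rangle}{\|V'\|_{L^2}^2}=\frac1{\|V'\|^2_{L^2}}\int_0^\infty\big(V(z-y)-V(z+y)\big)|V'(z)|\,dz .$$
It is odd and positive on $(0,\infty)$, with $k'(0)=1$ and $\int_0^\infty k=\beta$. As $|z|\to\infty$, both $V$ and $|V'|$ are equivalent to multiples of $e^{-\sqrt\theta|z|}$. Hence $k(y)$ is equivalent to a positive multiple of $ye^{-\sqrt\theta y}$ as $y\to+\infty$. It follows that
\begin{equation}\label{k}
y/C\leq k(y)\leq Cy\quad(0\leq y\leq1),\qquad k(y)\leq Ck(y+h)\quad(y\geq0,\ 0\leq h\leq1).
\end{equation}

\begin{prop}[Drift]\label{p:drift}
There is $\underline c>0$, depending only on $\theta$, with the following property. For small $\ep$ and every $\lambda\in J$ with $T=T(\lambda)\geq\ep^{-3/4}$, there is $t_2\leq\ell\ep^{-1/2}$ such that
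$$X'\geq\underline c\sqrt\ep\ \text{ and }\ |W|_\kappa\lesssim\sqrt\ep\ \text{ on }[t_2,T-\ell^2],\qquad|W|_0\lesssim\sqrt\ep\ \text{ on }[T_0,T].$$
\end{prop}

\begin{proof}
Set $t_1=\ell^2$. On $[t_1,T-\ell^2]$ the exponential terms in \eqref{slave} are smaller than $\ep$. For $t\geq t_1$, write $D(s)=X(t)-X(s)$ and
$$G(t):=\ep\int_{t_1}^tk\big(X(t)-X(s)\big)\,ds .$$
Integrating the equation for $w$ from $t_1$ to $t$ gives
\begin{equation}\label{force}
\langle W(t),V'\rangle=\|V'\|_{L^2}^2G(t)+\big\langle W(t_1,\cdot+D(t_1)),V'\big\rangle+\ep\int_{t_1}^t\big\langle(\rho-\gamma W)(s,\cdot+D(s)),V'\big\rangle\,ds .
\end{equation}

\medskip\noindent\emph{Step 1: the initial push.} We have
$$\langle W(t_1),V'\rangle=\ep\int_0^{t_1}e^{-\ep\gamma(t_1-s)}\int_\R u(s,x)V'(x-X(t_1))\,dx\,ds .$$
By \eqref{early} and $k(0)=0$, the inner integral is $O(e^{-\nu s}+\ep\ell^4)$. By \eqref{early2}, it converges to $\langle\bar u(s),V'\rangle$ for each $s$. Dominated convergence yields
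\begin{equation}\label{seed}
\langle W(t_1),V'\rangle=\ep(\A+o(1)).
\end{equation}

\medskip\noindent\emph{Step 2: departure.} Let $t_1\leq t\leq\ell\ep^{-1/2}$. By \eqref{apriori} and \eqref{slave}, we have $\|W\|_0+\|\rho\|_0\lesssim\sqrt\ep$, and these norms are $\lesssim\ep$ at time $t_1$. The term $N(\rho)$ in \eqref{Xdot} may thus be larger than \eqref{seed}, and we have to use parity.

Denote by $h^o$ the odd part of a function $h$ of $z$, and set $S(t):=\ep+\sup_{[t_1,t]}|X'|$. Since $V$ is even, the second equation in \eqref{mod} gives
$$|W^o(t)|_0\leq|W(t_1)|_0+\int_{t_1}^t\big(|X'||W_z|_0+\ep|\rho^o|_0\big)ds\lesssim S(t)+\sqrt\ep\sup_{[t_1,t]}|\rho^o|_0 .$$
The function $\rho^o$ is orthogonal to $V'$ and to $\Psi$, and $|N(\rho)^o|_0\leq C|\rho|_0|\rho^o|_0$. Lemma \ref{l:dich}, applied on $[t_1,t]$ to the odd part of the first equation in \eqref{mod}, gives
$$\|\rho^o(t)\|_0\lesssim S(t)+\sup_{[t_1,t]}|W^o|_0 .$$
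Combining the two estimates, we find $|W^o|_0+|\rho^o|_0\lesssim S$.

We now estimate the terms in \eqref{force}. Note that $|D(s)|\leq tS(t)\lesssim\ep^{-1/2}S(t)$ and that
$$|\langle h(\cdot+D),V'\rangle-\langle h,V'\rangle|\leq C|D||h|_0,\qquad|\langle h,V'\rangle|\leq C|h^o|_0 .$$
Hence the last term in \eqref{force} is $\lesssim\sqrt\ep\,S$, and the second one differs from \eqref{seed} by a quantity $\lesssim\sqrt\ep\,S$. The terms $\langle N(\rho),V'\rangle$ and $X'\langle\rho,V''\rangle$ in \eqref{Xdot} are also $\lesssim\sqrt\ep\,S$. As $S\geq\ep$, we obtain
\begin{equation}\label{phase1}
X'(t)=G(t)+\frac{\ep\A}{\|V'\|^2_{L^2}}+o(1)S(t).
\end{equation}

In particular $X'(t_1)>0$. As long as $X'\geq0$ and $X(t)-X(t_1)\leq1$, the function
$$H(t):=\ep+\ep\int_{t_1}^t\big(X(t)-X(s)\big)\,ds$$
is nondecreasing. By \eqref{k} and \eqref{phase1}, we first get $S\leq CH$, and then $X'\geq H/C$. So $X'$ remains positive, and
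$$H'=\ep(t-t_1)X'\geq\ep(t-t_1)H/C,\qquad\text{whence}\qquad H(t)\geq\ep\,e^{\ep(t-t_1)^2/(2C)} .$$
On the other hand $H\leq\ep(1+t)$. Therefore $X(t)-X(t_1)$ reaches the value $1$ at a time $t_2\leq C\sqrt{\ell/\ep}<\ell\ep^{-1/2}$, and $X'>0$ on $[t_1,t_2]$.

\medskip\noindent\emph{Step 3: the motion never stalls.} Let $t\in[t_2,T-\ell^2]$ be such that $X'\geq\underline c\sqrt\ep$ on $[t_2,t)$. This condition is empty when $t=t_2$. We claim that $X'(t)\geq2\underline c\sqrt\ep$ for a suitable $\underline c$. By continuity, this will prove the lower bound on $X'$.

By \eqref{early} and Step 2, the total variation of $X$ on $[T_0,t_2]$ is bounded. So \eqref{Wk} gives $|W|_\kappa\lesssim\sqrt\ep$ on $[T_0,t_2]$. It then gives the same bound on $[t_2,t]$, thanks to the damping term $-\kappa X'|W|_\kappa$. By \eqref{slave} and \eqref{Xdot}, we deduce that $\|\rho\|_\kappa+|X'|\lesssim\sqrt\ep$ on $[t_1,t]$. Moreover,
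$$|\langle h(\cdot+D),V'\rangle|\leq Ce^{-\kappa D}|h|_\kappa,\qquad\int_{t_1}^te^{-\kappa D(s)}ds\lesssim\ep^{-1/2},\qquad|\langle N(\rho),V'\rangle|\leq C|\rho|_\kappa^2 .$$
Thus \eqref{force} and \eqref{Xdot} yield
\begin{equation}\label{phase2}
X'-G\lesssim\ep\quad\text{on }[t_1,t].
\end{equation}

Now let $s\in[t_1,t]$ satisfy $X(t)-X(s)\leq1$. The second inequality in \eqref{k} gives $G(s)\leq CG(t)$, and hence $X'(s)\leq CG(t)+o(\sqrt\ep)$. We keep only these times $s$ in the integral defining $G(t)$, and use $y=X(t)-X(s)$ as the variable. This gives
$$G(t)\geq\frac{\ep\int_0^1k(y)\,dy}{CG(t)+o(\sqrt\ep)},$$
where $C$ depends only on $k$. So $G(t)\geq3\underline c\sqrt\ep$ for some $\underline c$ depending only on $k$. The claim follows from \eqref{phase2}.

\medskip\noindent\emph{Step 4: the trail.} It remains to bound $|w|$. For $t\leq t_2$ we use \eqref{apriori}. Let $t_2\leq t\leq T-\ell^2$. If $x\geq X(t)$, the bound on $|W|_\kappa$ suffices. If $X(t)-3\ell^2\leq x\leq X(t)$, we go back to the time when $X=x$, or to $t_2$ if there is no such time in $[t_2,t]$. This takes a time $\lesssim\ep^{-1/2}$, so that $|w(t,x)|\lesssim\sqrt\ep$ by \eqref{apriori}.

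If $x\leq X(t)-3\ell^2$, we start from the time when $X=x+2\ell^2$, or from $t_2$ if there is no such time in $[t_2,t]$. At that time $|w|\lesssim\sqrt\ep$ on $(x-\ell^2,x+\ell^2)$ by the previous cases. Afterwards $u\leq\theta/2$ on this interval, by \eqref{tube}. Lemma \ref{l:rest} with $R=\ell^2$ gives $|w(t,x)|\lesssim\sqrt\ep$. Last, $w$ changes by at most $2M\ep\ell^2$ on $[T-\ell^2,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp} (i) and (ii)]
For small $\ep$ and all $\lambda\in J$, we have $|W|_0<\eta$ on $[T_0,T(\lambda)]$. This follows from \eqref{apriori} if $T(\lambda)\leq\ep^{-3/4}$, and from Proposition \ref{p:drift} otherwise. So Proposition \ref{p:int} applies for \emph{every} $t>T_0$. The nested intervals $\overline{J_t}$ shrink to a single point $\lambda_\ep^\star$, which satisfies (i) and (ii).

Furthermore $T(\lambda^\star_\ep)=\infty$. Otherwise, by transversality, all nearby amplitudes would exit before the time $t=T(\lambda_\ep^\star)+1$, and $\lambda^\star_\ep$ would not belong to $\overline{J_t}$.
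\end{proof}

\section{Convergence to the slow pulse}\label{s:pulse}

Let $\mathcal S_\ep$ be the set of solutions of \eqref{fhn} on $\R\times\R$ that admit the decomposition of Section \ref{s:quant} with
$$X'\geq\underline c\sqrt\ep,\qquad\|\rho\|_j+|W|_j\leq\ep^{1/3}\quad(j=0,\kappa),\qquad\text{for all }t\in\R .$$
This set does not depend on the stimulus, and neither do the constants in the next proof.

\begin{prop}[Rigidity]\label{p:rigid}
For small $\ep$, the set $\mathcal S_\ep$ has at most one element up to translations. Such an element is a travelling wave, of speed $\sqrt{\beta\ep}+O(\ep)$.
\end{prop}

\begin{proof}
\emph{Step 1: the speed is nearly constant.} For an element of $\mathcal S_\ep$, we have $w=\ep\int_{-\infty}^te^{-\ep\gamma(t-s)}u(s,\cdot)\,ds$. Since $\|V+\rho\|_\kappa\leq C$ and $X'\geq\underline c\sqrt\ep$, this gives $\|W\|_\kappa\leq C\sqrt\ep$. Lemma \ref{l:dich} on the whole line and \eqref{Xdot} then yield $\|\rho\|_\kappa+X'\leq C\sqrt\ep$.

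We take the position $\xi=X(t)\in\R$ as the independent variable, and write $c(\xi)=X'(t)$. The equation for $w$ becomes
\begin{equation}\label{transport}
W(\xi,z)=\int_0^\infty\frac\ep{c(\xi-y)}\,(V+\rho-\gamma W)(\xi-y,z+y)\,dy .
\end{equation}
Write $(k*h)(\xi)=\int_0^\infty k(y)h(\xi-y)\,dy$. By \eqref{Xdot} and \eqref{transport}, the function $v:=c/\sqrt\ep$ takes its values in $[\underline c,C]$ and satisfies
\begin{equation}\label{vk}
v=k*(1/v)+O(\sqrt\ep).
\end{equation}

We claim that $v=\sqrt\beta+o(1)$, uniformly in $\xi$ and over $\mathcal S_\ep$. The functions $k*(1/v)$ are uniformly Lipschitz. By compactness, it suffices to show that a continuous solution of $v=k*(1/v)$ with values in $[\underline c,C]$ is constant.

Let $v^-$ and $v^+$ be its infimum and supremum. The equation gives $v^+\leq\beta/v^-$ and $v^-\geq\beta/v^+$, so that $v^+v^-=\beta$. A limit of translates of $v$ is a continuous solution $\tilde v\geq v^-$ with $\tilde v(0)=v^+=\beta/v^-$. Since $k>0$, the equation at $\xi=0$ forces $\tilde v=v^-$ on $(-\infty,0)$. By continuity $v^+=v^-$, and the claim is proved.

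\medskip\noindent\emph{Step 2: a linear estimate.} Let $(r,b)$ be bounded on $\R$ in the norm $\|r\|_\kappa+|b|$, and satisfy
$$r_t=\cL r+bV'+F-Z,\qquad\langle r,V'\rangle=0,\qquad|F|_\kappa\leq o(1)(\|r\|_\kappa+|b|).$$
Projecting on $V'$ and using Lemma \ref{l:dich}, we get
\begin{equation}\label{lin}
\sup_t(\|r\|_\kappa+|b|)\leq C\sup_t|Z|_\kappa,\qquad\|V'\|_{L^2}^2\,b=\langle Z,V'\rangle+o(1)\sup_t|Z|_\kappa .
\end{equation}
We first apply this to the increments of $(\rho,X',W)$ between the times $t$ and $t+h$, and let $h\to0$. Since $|W_t|_\kappa\leq C\ep$ by \eqref{mod} and Step 1, we obtain $|\rho_t|_\kappa\leq C\ep$. In the variable $\xi$ this reads $|\rho_\xi|_\kappa\leq C\sqrt\ep$.

\medskip\noindent\emph{Step 3: uniqueness.} Let $(\rho,c,W)$ and $(\hat\rho,\hat c,\hat W)$ be two elements of $\mathcal S_\ep$, seen as functions of $\xi$ and $z$. Set $(r,b,Z)=(\rho-\hat\rho,c-\hat c,W-\hat W)$. In the time variable of the first solution, $\partial_t=c\,\partial_\xi$, and \eqref{mod} gives the equation of Step 2 with
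$$F=N(\rho)-N(\hat\rho)+c\,r_z+b\,(\hat\rho_z-\hat\rho_\xi).$$
So \eqref{lin} holds. Next, we subtract the two identities \eqref{transport}. By Step 1,
$$\frac\ep c-\frac\ep{\hat c}=-\Big(\frac1\beta+o(1)\Big)b,\qquad\frac\ep c\leq C\sqrt\ep ,$$
and the shift $z\mapsto z+y$ contributes a factor $e^{-\kappa y}$ to the norm $|\cdot|_\kappa$. Together with \eqref{lin}, this gives
$$\Big|Z(\xi,\cdot)+\frac1\beta\int_0^\infty b(\xi-y)V(\cdot+y)\,dy\Big|_\kappa\leq o(1)\sup_\xi|Z|_\kappa .$$
Hence $\sup|Z|_\kappa\leq C\sup|b|$. Inserting the last estimate into the second relation in \eqref{lin}, we find
$$\sup_\xi\big|b+\beta^{-1}k*b\big|\leq o(1)\sup_\xi|b| .$$

Since $k>0$ on $(0,\infty)$, the Fourier transform of $k\mathbf 1_{(0,\infty)}$ equals $\beta$ at the origin and has modulus less than $\beta$ elsewhere. It never takes the value $-\beta$. By Wiener's lemma, the operator $b\mapsto b+\beta^{-1}k*b$ is thus invertible on $L^\infty(\R)$. For small $\ep$ we conclude that $b=0$, and then that $Z=0$ and $r=0$.

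Finally, a translation in space acts on $\mathcal S_\ep$ as a translation in $\xi$. By uniqueness, $(\rho,c,W)$ does not depend on $\xi$, so that the solution is a travelling wave. Its speed is given by \eqref{vk}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:sharp}]
Fix a small $\ep$ and let $\lambda=\lambda_\ep^\star$, so that $T=\infty$. For any $s_n\to+\infty$, the functions $(u,w)(s_n+t,X(s_n)+x)$ subconverge locally uniformly, by \eqref{apriori} and parabolic estimates. By Proposition \ref{p:drift} and \eqref{slave}, the limit belongs to $\mathcal S_\ep$.

So $\mathcal S_\ep$ is nonempty, as soon as one stimulus with $\A\neq0$ exists. Proposition \ref{p:gen}, whose proof does not use Theorem \ref{t:sharp}, provides such a stimulus. By Proposition \ref{p:rigid}, $\mathcal S_\ep$ consists of the translates of one travelling wave $(U_\ep,W_\ep)(x-c_\ep t)$, which has the stated behaviour as $\ep\to0$. It follows that $(u,w)(t,X(t)+\cdot)\to(U_\ep,W_\ep)$ locally uniformly, and that $X'(t)\to c_\ep$ by \eqref{Xdot}.

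It remains to control the tails. Ahead of $X(t)$, we have $|u|+|w|\leq Ce^{-\kappa(x-X(t))}$. Behind, let $x=X(t)-d$ with $d$ large, and set $s=\min(d/4,t-t_2)$. As $0\leq X'\leq1$, we have $u\leq\theta/2$ on $[t-s,t]\times(x-d/2,x+d/2)$. Lemma \ref{l:rest}, and then \eqref{kato}, show that $|u(t,x)|+|w(t,x)|\to0$ as $\min(d,t)\to\infty$. Hence $(U_\ep,W_\ep)$ vanishes at $\pm\infty$ and the convergence is uniform. This proves (iii).
\end{proof}

\section{Generic stimuli}\label{s:gen}

This section only involves the scalar equation \eqref{nag}.

\begin{proof}[Proof of Proposition \ref{p:gen}]
We use the Lyapunov--Perron construction of stable manifolds \cite{Hen} in the space of bounded uniformly continuous functions. For small $x_1\in\R$ and small $h=Ph$, it provides a unique solution $V(\cdot-x_1)+r(t)$ of \eqref{nag} such that $Pr(0)=h$ and $\sup_{t\geq0}e^{\nu t/2}|r(t)|_0$ is small. It satisfies $r(0)=h+O(|h|_0(|h|_0+|x_1|))$.

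Since $f$ is a polynomial and $x_1\mapsto V(\cdot-x_1)$ is analytic, $r$ depends analytically on $(h,x_1)$ in this weighted norm. The initial values of these solutions thus form an analytic hypersurface $\Sigma$ through $V$, with tangent space $\Psi^\perp$ at $V$. The integral \eqref{A}, taken along these solutions, defines an analytic function on $\Sigma$.

Let $\phi$ be admissible. For large $t$ we have $\bar u(t)\in\Sigma$, and by \eqref{vasym} the derivative $v_1(t)$ with respect to $\lambda$ is transversal to $\Sigma$. By the implicit function theorem and the uniqueness in Proposition \ref{p:DM}, the maps $\lambda_0$, $x_0$ and $\A$ are therefore, near $\phi$, restrictions of analytic functions on $L^\infty(\R)$. In particular the condition $\A\neq0$ is open. By comparison, the admissible stimuli form a convex set. So it suffices to find one admissible $\phi_1$ with $\A(\phi_1)\neq0$. The function $s\mapsto\A((1-s)\phi+s\phi_1)$ is then analytic and nontrivial on $[0,1]$.

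Choose a smooth $h\not\equiv0$, orthogonal to $\Psi$ and $V'$, and supported in an interval on which $f''(V)V'$ does not vanish. For small $s>0$, consider the above solution $V+r$ with $x_1=0$ and $Pr(0)=sh$. Its initial value is $V+sh+O(s^2)\Psi+O(s^2)V'$. This function tends to $0$ at infinity, and it is positive because $\Psi+|V'|\leq CV$. The value of the integral \eqref{A} at the point $V+r(t)$ of $\Sigma$ is
$$I(t)=\int_t^\infty\langle r(t'),V'\rangle\,dt' .$$
Since $\cL V'=0$,
$$I''(0)=-\langle N(r(0)),V'\rangle=-\frac{s^2}2\int_\R f''(V)V'h^2\,dz+O(s^3)\neq0 .$$
Hence $I(t)\neq0$ for some small $t$. The corresponding point $u_1=V+r(t)$ of $\Sigma$ is positive, close to $V$, and tends to $0$ at infinity.

As $\langle V,\Psi\rangle>0$, the ray through $u_1$ is transversal to $\Sigma$. Let $\phi_1$ be a continuous, nonnegative and compactly supported function, uniformly close to $u_1$. The ray through $\phi_1$ meets $\Sigma$ near $u_1$, at a point where the integral \eqref{A} does not vanish. By Proposition \ref{p:DM}, $\phi_1$ is admissible and this point is $\lambda_0\phi_1$. Thus $\A(\phi_1)\neq0$.
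\end{proof}

\end{document}
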